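\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem*{thmA}{Theorem A}
 \newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}

\title[Complete flat fronts]{A short proof of the structure theorem\\
for complete flat fronts in Euclidean 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete flat surface immersed in $\R^3$ is a cylinder, but there are many
other complete flat surfaces once wave front singularities are allowed.
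Murata and Umehara proved that a complete flat front with a singular point has
no umbilics, is co-orientable and is defined on $S^1\times\R$, and they
deduced a representation formula. In this paper, we give a short
self-contained proof of these results. We show that a component of the
singular set is a circle, and that the geodesics issuing from it in the
asymptotic direction sweep out the surface exactly once. The proof needs only
weak completeness and one compact component of the singular set.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the global structure of surfaces of zero Gaussian
curvature in $\R^3$. For immersions, it is described by the following theorem
of Hartman and Nirenberg \cite{HN} (see also Stoker \cite{S} and Massey
\cite{M}), which we quote only as background.

\begin{fact}
Every complete flat immersed surface in $\R^3$ is a cylinder over a plane
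curve.
\end{fact}

Murata and Umehara \cite{MU} determined what happens when singular points are
admitted. We recall their setting. Throughout, $M^2$ is a connected
$2$-manifold and all maps are of class $C^\infty$. The {\it singular set}
$S(f)$ of a map $f:M^2\to\R^3$ is the closed set on which $df$ has rank less
than $2$. We call $f$ a {\it front} if there is a map $\nu:M^2\to S^2$, the
{\it unit normal}, such that $\nu\cdot df=0$ and $(f,\nu)$ is an immersion. If
$\nu$ is given only locally and up to sign, $f$ is a {\it p-front} (cf.\
Remark~\ref{rem:sign}). A p-front is {\it flat} if $d\nu$ has rank at most $1$
everywhere. A point is an {\it umbilic} if it is a regular umbilic point of
some parallel surface $f+\delta\nu$ ($\delta\in\R$).

\begin{definition}
Set $ds^2:=df\cdot df$. A flat p-front $f$ is {\it complete} if $ds^2+T$ is a
complete Riemannian metric for some compactly supported symmetric $2$-tensor
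$T$. It is {\it weakly complete} if the {\it lift metric}
$$
ds^2_\#:=df\cdot df+d\nu\cdot d\nu,
$$
which is a Riemannian metric on $M^2$, is complete.
\end{definition}

The main theorem of \cite{MU} and the resulting representation formula are as
follows.

\begin{thmA}[Murata--Umehara]
Suppose that a complete flat p-front $f:M^2\to\R^3$ has at least one singular
point. Then $f$ is free of umbilics, $f$ is a front, and $M^2$ is
diffeomorphic to $S^1\times\R$.
\end{thmA}

\begin{thmB}[Murata--Umehara]
Let $\xi:\R/2\pi\Z\to S^2$ be a regular curve with no inflection points, that
is, $\det(\xi,\xi',\xi'')$ never vanishes. Let $a$ be a function on
$\R/2\pi\Z$ with $\int_0^{2\pi}a\xi\,dt=0$. Then
\begin{equation}\label{eq:B}
f(t,v)=\sigma(t)+v\xi(t),\qquad \sigma(t):=\int_0^t a(s)\xi(s)\,ds,
\end{equation}
is a complete flat front whose singular set is $\{v=0\}$. Up to a translation
of $\R^3$ and a diffeomorphism of the domain, every $f$ as in Theorem~A is of
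this form.
\end{thmB}

The proof in \cite{MU} extends Massey's lemma to fronts by means of parallel
surfaces and curvature line coordinates. It then develops representation
formulas for admissible developable frontals, including the non-orientable and
the non-co-orientable ones, and shows that the non-orientable p-fronts among
them carry umbilics. Finally it excludes umbilics by a limit argument and
treats three cases with the help of double coverings.

We shall prove both theorems without any of these tools. Instead of removing
the umbilics first, we start at the singular set and work outward. There are
three steps.
\begin{itemize}
\item At a maximum point of $|f|$, one sees that the curvature $\kappa$ of the
Gauss image cannot vanish anywhere on a compact component of $S(f)$. So the
component is a circle, and the condition $\kappa>0$ selects a unit normal
along it.
\item The geodesics of $ds^2_\#$ leaving this circle in the asymptotic
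direction define a map $\Phi:S^1\times\R\to M^2$. The Gauss map is constant on
each of them, and this keeps $\Phi$ away from the umbilics.
\item The map $\Phi$ is proper, hence a covering, and a singular point has
only one preimage.
\end{itemize}
All the assertions of Theorem~A then follow at once. The argument uses only
that $f$ is weakly complete and that {\it one} component of $S(f)$ is compact
(Theorem~\ref{thm:main}). Apart from elementary facts on curves and geodesics,
we need the constant rank theorem, the Hopf--Rinow theorem, and the fact that
a proper local diffeomorphism into a connected manifold is a covering map.

In Section 1, we give a local normal form. In Section 2, we determine the
compact components of the singular set. Theorems A and B are proved in
Section 3. The applications of Theorem~B to embedded ends and to a four vertex
type theorem, given in \cite[Section 5]{MU}, are not reconsidered here.

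We close with the sources of the ideas that we use. The normal form in
Section~1 is the classical description of a developable surface as an envelope
of planes. That asymptotic lines are geodesics of the lift metric, and that a
singular asymptotic line is incompatible with compactness of $S(f)$, was
observed in \cite[Section 4]{MU}. Both observations, together with the
arc-length parameter of the Gauss image, also appear in Honda's work \cite{H}
on higher dimensions, which is the closest later work known to us (see
Remark~\ref{rem:higher}). Our choice of the normal is the familiar parity
argument by which a non-contractible regular curve in the projective plane has
an inflection point. The second step above is an instance of the completeness
of relative nullity leaves, due for hypersurfaces to Chern and Lashof
\cite{CL} (see also \cite{M} and \cite{F}); we prove directly the case that we
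need.

\section{Flat fronts as envelopes of planes}

We fix a flat p-front $f:M^2\to\R^3$ and consider the open set
$$
W:=\{p\in M^2\,;\,d\nu_p\ne0\}.
$$
Since $(f,\nu)$ is an immersion, $S(f)\subset W$. At an umbilic, $d\nu$ is a
scalar multiple of a linear map $d(f+\delta\nu)$ of rank $2$, so flatness
forces $d\nu=0$. Thus {\it $W$ contains all singular points and no umbilics}.

\begin{lemma}\label{lem:normal}
Each point of $W$ lies in an open coordinate rectangle $(U;t,v)$ on which
\begin{equation}\label{eq:normal}
\nu=n(t),\qquad f=h(t)n(t)+h'(t)n'(t)+v\xi(t)\qquad(\xi:=n\times n'),
\end{equation}
where $n$ is a curve in $S^2$ with $|n'|=1$ and $h$ is a function. If we set
$\kappa:=\det(n,n',n'')$, then $\xi'=-\kappa n'$ and
\begin{equation}\label{eq:sing}
S(f)\cap U=\{(t,v)\in U\,;\,\kappa(t)v=h(t)+h''(t)\}.
\end{equation}
\end{lemma}

\begin{proof}
By the constant rank theorem, there is a coordinate rectangle $(t,w)$ on which
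$\nu=n(t)$ with $|n'|=1$. The frame $\{n,n',\xi\}$ is orthonormal. Set
$h:=f\cdot n$ and $v:=f\cdot\xi$. Since $n\cdot df=0$, we have $h_w=0$ and
$h_t=f\cdot n'$, which gives \eqref{eq:normal}. Then $f_w=v_w\xi$ and
$\nu_w=0$. As $(f,\nu)$ is an immersion, $v_w\neq0$, so $(t,v)$ is a local
coordinate system. Finally $n''=-n+\kappa\xi$, whence
$\xi'=n\times n''=-\kappa n'$ and
$$
f_t=(h+h''-\kappa v)\,n'+\kappa h'\xi,\qquad f_v=\xi .
$$
This proves \eqref{eq:sing}.
\end{proof}

We call such a chart {\it adapted}. Because $dt^2=d\nu\cdot d\nu$, the
coordinate $t$ is locally unique up to sign and an additive constant. These,
and the sign of $\nu$, can be chosen freely. In particular, $|\kappa|$ is a
well-defined continuous function on $W$.

\begin{corollary}\label{cor:geod}
Let $\gamma:J\to W$ be a geodesic of $ds^2_\#$ defined on an interval $J$. If
$d\nu(\gamma')=0$ at one point, then $(f\circ\gamma)''=0$ and $\pm\nu$ is
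constant along $\gamma$.
\end{corollary}

\begin{proof}
On an adapted chart, $(f,\nu)$ is an isometric immersion of $(U,ds^2_\#)$ into
$\R^6$ which maps the $v$-lines to straight lines of unit speed. So the
$v$-lines are geodesics. They are tangent to $\ker d\nu$. By the uniqueness of
geodesics, $\gamma$ therefore runs along a $v$-line with constant speed near
any parameter at which $d\nu(\gamma')=0$. Hence the closed set of these
parameters is also open, and it is all of $J$. Now apply \eqref{eq:normal}.
\end{proof}

\section{The structure of the singular set}

No completeness is assumed in this section.

\begin{proposition}\label{prop:circle}
Let $C$ be a compact connected component of $S(f)$. Then $C$ is the image of
an embedding $c:S^1=\R/\ell\Z\to M^2$ for some $\ell>0$, and there is a smooth
choice $n(t)=\pm\nu(c(t))$ of the unit normal on $S^1$ such that
$$
|n'|=1,\qquad \kappa=\det(n,n',n'')>0 .
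$$
Moreover, if $\xi:=n\times n'$ and $\sigma:=f\circ c$, then there are a vector
field $X$ along $c$ and a function $a$ on $S^1$ such that
$$
df(X)=\xi,\qquad d\nu(X)=0,\qquad \sigma'=a\xi .
$$
\end{proposition}

\begin{proof}
Suppose that the compact set $Z:=\{p\in C\,;\,|\kappa|(p)=0\}$ is non-empty.
Take an adapted chart around a point $(t_0,v_0)$ at which $|f|$ attains its
maximum over $Z$. By \eqref{eq:sing}, both $\kappa$ and $h+h''$ vanish at
$t_0$, so the open segment $\{t=t_0\}$ of the chart is singular. Being
connected, it lies in $C$, and hence in $Z$. But on this segment
$|f|^2=h(t_0)^2+h'(t_0)^2+v^2$ has no maximum, a contradiction.

Thus $\kappa\ne0$ on $C$, and near each point of $C$ the set $S(f)$ is the
graph $v=(h+h'')/\kappa$. So $C$ is a compact connected $1$-dimensional
submanifold, that is, a circle, and $t$ is a local coordinate on it. Let $c$
parametrize $C$ by arc-length with respect to $d\nu\cdot d\nu$. We use adapted
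charts whose coordinate $t$ restricts to this parameter.

Replacing $n$ by $-n$ reverses the sign of $\det(n,n',n'')$. Hence exactly one
of the two local normals along $c$ has $\kappa>0$, and these local choices fit
together to give $n:S^1\to S^2$. In the corresponding charts,
$X:=\partial/\partial v$ satisfies $df(X)=\xi$ and $d\nu(X)=0$. These
equations determine $X$, so $X$ is defined on all of $S^1$. Finally, at a
singular point the image of $df$ is spanned by $f_v=\xi$, which gives
$\sigma'=a\xi$.
\end{proof}

\begin{remark}\label{rem:sign}
One may read the definition of a flat p-front as asking only that $f$ be
locally a flat front, with no compatibility between the local normals. When
$S(f)$ is compact, as in Theorem~A, this makes no difference. Indeed, if
$\kappa\neq0$ at a singular point for one local normal, then regular points
are dense near that point by \eqref{eq:sing}, so any other normal agrees with
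it there up to sign. Hence $Z$ is still a well-defined closed set, and the
first paragraph of the above proof applies to every component of $S(f)$. So
regular points are dense in $M^2$, and the local normals agree up to sign.
\end{remark}

\section{Completeness}

\begin{theorem}\label{thm:main}
Let $f:M^2\to\R^3$ be a weakly complete flat p-front whose singular set has a
compact connected component $C$. With the notation of
Proposition~\ref{prop:circle}, there is a diffeomorphism
$\Phi:S^1\times\R\to M^2$ such that
\begin{equation}\label{eq:Phi}
f\circ\Phi(t,v)=\sigma(t)+v\xi(t),\qquad \nu\circ\Phi(t,v)=\pm n(t).
\end{equation}
\end{theorem}

\begin{proof}
Since $ds^2_\#$ is complete, its exponential map gives a smooth map
$$
\Phi:S^1\times\R\to M^2,\qquad \Phi(t,v):=\exp_{c(t)}\bigl(vX(t)\bigr).
$$

We first prove \eqref{eq:Phi}. As $C\subset W$ is compact, there is a largest
$r\in(0,\infty]$ such that $\Phi(S^1\times(-r,r))\subset W$. By
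Corollary~\ref{cor:geod}, \eqref{eq:Phi} holds for $|v|<r$. For any local
choice of $\nu$ the sign in \eqref{eq:Phi} is locally constant, and so
$$
|d\nu(\Phi_t)|=|n'|=1\qquad(|v|<r).
$$
The left-hand side is a continuous function on the whole of $S^1\times\R$. If
$r$ were finite, then by compactness of $S^1$ it would be positive for
$|v|<r+\varepsilon$ with some $\varepsilon>0$. Then $\Phi$ would map this
larger strip into $W$, contrary to the choice of $r$. Hence $r=\infty$, and
\eqref{eq:Phi} holds everywhere.

Next we show that $\Phi$ is a covering map. The derivatives of
$(f,\nu)\circ\Phi$ with respect to $v$ and $t$ are $(\xi,0)$ and
$(\sigma'+v\xi',\pm n')$. They are linearly independent, so $\Phi$ is a local
diffeomorphism. It is proper, because
$$
|v|\le|f(\Phi(t,v))|+\max_{S^1}|\sigma| .
$$
As $M^2$ is connected, $\Phi$ is a covering map onto $M^2$.

It remains to count the sheets. We have $(f\circ\Phi)_v=\xi$ and
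$(f\circ\Phi)_t=a\xi-v\kappa n'$ with $\kappa>0$, so $f\circ\Phi$ is singular
only where $v=0$. Therefore $\Phi^{-1}(C)\subset S^1\times\{0\}$. On this
circle $\Phi=c$ is injective. Thus a point of $C$ has exactly one preimage,
and $\Phi$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $g=ds^2+T$ be a complete Riemannian metric, where $T$ has compact support
$K$. The closed set $S(f)$ lies in $K$, so its components are compact.
Moreover, $ds^2_\#\ge g$ outside $K$, and $ds^2_\#\ge\varepsilon g$ on $K$ for
some $\varepsilon>0$. So $f$ is weakly complete, and Theorem~\ref{thm:main}
identifies $M^2$ with $S^1\times\R$. Under this identification, $n(t)$ is a
global choice of $\nu$, so $f$ is a front. Since $n'$ never vanishes,
$W=M^2$, and there are no umbilics.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f$ be as in Theorem~A. We have just seen that \eqref{eq:Phi} holds, where
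$\sigma'=a\xi$. Since $\sigma$ is closed, $\int_{S^1}a\xi\,dt=0$. From
$\xi'=-\kappa n'$ we get $\xi\times\xi'=\kappa n$ and
$n\cdot\xi''=-n'\cdot\xi'=\kappa$, so $\det(\xi,\xi',\xi'')=\kappa^2>0$.
Rescaling $t$ and translating $\sigma(0)$ to the origin, we obtain
\eqref{eq:B}.

Conversely, define $f$ by \eqref{eq:B}. The condition on $a$ makes $\sigma$
periodic. Since $f_t=a\xi+v\xi'$ and $f_v=\xi$, the singular set is $\{v=0\}$,
and $\nu:=\xi\times\xi'/|\xi'|$ is a unit normal depending only on $t$.
Furthermore,
$$
\nu'\cdot\xi'=-\nu\cdot\xi''=-\det(\xi,\xi',\xi'')/|\xi'|\ne0 .
$$
Thus $f$ is a flat front. Take a compactly supported function $\chi\ge0$ on
$\R$ with $\chi(0)>0$. Then $g:=ds^2+\chi(v)(dt^2+dv^2)$ is a Riemannian
metric, and $g\ge ds^2$. On a $g$-bounded set, $f$ is therefore bounded, and
hence so is $v$. So closed $g$-bounded sets are compact, and $g$ is complete.
\end{proof}

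The same two proofs show that any $f$ as in Theorem~\ref{thm:main} has the
form \eqref{eq:B}. Hence {\it a weakly complete flat p-front is complete as
soon as one component of its singular set is compact}. The following example
shows that some compactness is needed.

\begin{example}
The cylinder $f(t,v)=(t^2,\,t^3+t^4,\,v)$ on $\R^2$ is a flat front with
normal parallel to $(3t+4t^2,-2,0)$. It is a proper map, so it is weakly
complete. Its singular set is the line $t=0$, while the line $t=-3/8$ consists
of umbilics.
\end{example}

\begin{remark}\label{rem:higher}
Honda \cite{H} proved that a complete flat front $f:M^m\to\R^{m+1}$ with
$m\ge3$ has no singular points; flatness again means that $d\nu$ has rank at
most $1$. The maximum argument of Section~2 gives this as well. Near a
singular point, the proof of Lemma~\ref{lem:normal} yields coordinates with
$f=hn+h'n'+\sum_{j=1}^{m-1}v_j\xi_j(t)$, where the $\xi_j$ form an orthonormal
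basis of $\{n,n'\}^\perp$. The singular set is given by
$f_t\cdot n'=h''-f\cdot n''=0$. For fixed $t$, this is one affine equation in
$m-1\geq2$ unknowns. So every singular point lies on an open segment of
singular points along which $|f|^2$ is strictly convex. Consequently $S(f)$
has no compact component, whether or not $f$ is complete.
\end{remark}

\end{document}
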